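\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Linear Approximation Schemes for\\ Smallest Convex Intersecting Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cO$ be a set of possibly overlapping convex polygons in the plane with $n$ vertices in total. We look for a convex polygon of minimum perimeter, or of minimum area, that meets every member of $\cO$. The known fully polynomial approximation schemes take $O(n^{2.373}/\eps+n/\eps^8)$ and $O(n^{17}\log(1/\eps)+n^{11}/\eps^{24})$ time, respectively.

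We compute a $(1+\eps)$-approximation for the perimeter in $O(n\log(1/\eps))$ time for all $\eps\ge 1/n$, and prove a matching lower bound in this whole range. Smaller $\eps$ cost an extra inverse-Ackermann factor. For the area we obtain $O((n/\eps^4)\log n+n/\eps^8)$ time, which is optimal for every fixed $\eps$. The same bound holds for the area when the objects are disks.
\end{abstract}

\section{Introduction}

Suppose that each point of a planar set is only known to lie in some region. How small can the convex hull of the set be? Equivalently, given a set $\cO$ of objects, we want a smallest \emph{convex intersecting polygon}: a convex polygon that, together with its interior, meets every object. Size can be measured by perimeter or by area. When the objects are points, both measures lead to the convex hull, which takes $\Theta(n\log n)$ time to compute.

Comparable running times are known for some restricted objects. Rappaport~\cite{Rap} minimizes the perimeter in $O(n\log n)$ time for segments with a constant number of orientations. For axis-parallel squares, L\"offler and van Kreveld~\cite{LK} minimize the perimeter in $O(n\log n)$ time and the area in $O(n^2)$ time.

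The algorithms for general convex polygons of total complexity $n$ are much slower. Dumitrescu and Jiang~\cite{DJ} gave a PTAS for the perimeter. Antoniadis, de Berg, Kisfaludi-Bak and Skarlatos~\cite{ABKS} found fully polynomial schemes (FPTASes) for both measures. These run in $O(n^{2.373}/\eps+n/\eps^8)$ time for the perimeter and in $O(n^{17}\log(1/\eps)+n^{11}/\eps^{24})$ time for the area, assuming $O(\log n)$-bit coordinates. They also solved the perimeter problem for segments exactly in $O(n^9\log n)$ time, and asked whether their area scheme extends to disks. Recently Kisfaludi-Bak, Naranjo and Odak~\cite{KNO} gave approximation schemes for semialgebraic objects, convex or not, in any fixed dimension. These cover disks, but take $2^{O(\eps^{-1/2}\log(1/\eps))}n^{O(1)}$ time in the plane. This leaves the following question.

\begin{quote}
\textbf{Question 1.} Can smallest convex intersecting polygons be approximated as fast as a convex hull can be computed?
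\end{quote}

\paragraph{Our results.}
The answer is yes for both measures. Our algorithms are deterministic and run on a real RAM, with no restriction on the coordinates. Input polygons are compact, are given by their vertices in cyclic order, and may be segments or points. The perimeter of a segment is twice its length. Throughout, $0<\eps\le 1/2$, and $\alpha$ is the inverse Ackermann function.

\begin{theorem}\label{thm:per}
For a set $\cO$ of convex polygons of total complexity $n$, a convex intersecting polygon whose perimeter is at most $1+\eps$ times the minimum can be found in time
\[
O\bigl((n+\min\{1/\eps,\ n\alpha(n)\})\log(1/\eps)\bigr).
\]
This is $O(n\log(1/\eps))$ for $\eps\ge1/n$. If $\cO$ consists of segments, the time is $O(n\log(1/\eps))$ for every $\eps$.
\end{theorem}

Thus the dependence on $1/\eps$ drops from polynomial to logarithmic. For the area it remains polynomial, but both exponents decrease.

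\begin{theorem}\label{thm:area}
For a set $\cO$ of convex polygons of total complexity $n$, or a set of $n$ disks, a convex intersecting polygon whose area is at most $1+\eps$ times the minimum can be found in $O((n/\eps^4)\log n+n/\eps^8)$ time.
\end{theorem}

This also answers the question of~\cite{ABKS} about disks. The next theorem shows that Theorem~\ref{thm:per} is optimal in both $n$ and $\eps$ for $\eps\ge1/n$, and that Theorem~\ref{thm:area} is optimal for polygons and every fixed $\eps$.

\begin{theorem}\label{thm:lower}
The following hold for algebraic computation trees.
\begin{enumerate}
\item[(a)] For $\eps\ge1/n$, a $(1+\eps)$-approximation for the perimeter requires $\Omega(n\log(1/\eps))$ time, even for points.
\item[(b)] An approximation for the area within any finite factor requires $\Omega(n\log n)$ time, even for segments.
\end{enumerate}
\end{theorem}

Part (b) is essentially the lower bound of Avis, Robert and Wenger~\cite{ARW} for line transversals. We do not claim optimality for the perimeter when $\eps<1/n$, or for the powers of $1/\eps$ in Theorem~\ref{thm:area}.

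\paragraph{Our techniques.}
We encode the input by one function $f$ that the support function of a solution must dominate. This function is the upper envelope familiar from line transversal algorithms~\cite{EMPRWW,Her}. Sande and Wind~\cite{SW} minimize the perimeter under a constraint of this kind in a different application, using a linear program on sampled directions.

Section~\ref{sec:loc} locates a good solution. As in~\cite{ABKS}, the difficulty for the area is that the optimum can be arbitrarily thin, so one needs a family of affine grids. Their family has $O(n^{10})$ members, and solutions with few vertices need a separate algebraic search. We show that a number of grids linear in the complexity of $f$ suffices, with no exceptional case.

Section~\ref{sec:per} turns the perimeter problem into the problem of touring a cyclic sequence of wedges, in the spirit of Dror et al.~\cite{DELM}. This is a convex program of constant treewidth. The algorithm of Dong, Lee and Ye~\cite{DLY} solves such programs in near-linear time, using randomization and losing polylogarithmic factors. We give a deterministic interior point method for our programs that loses no such factors. Section~\ref{sec:area} completes the area algorithm, and Section~\ref{sec:lower} proves the lower bounds.

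In the upper bounds we assume that $1/\eps$ is a sufficiently large power of two and prove a ratio of $1+O(\eps)$. Rescaling $\eps$ then gives the theorems. All hidden constants are absolute.

\section{Locating a near-optimal solution}\label{sec:loc}

For a compact convex set $K$ let $h_K(u)=\max_{p\in K}\ip pu$. Define
\[
f(u)=\max_{o\in\cO}\ \min_{p\in o}\ \ip pu .
\]
Two compact convex sets are disjoint exactly when a line separates them strictly. This gives the following.

\begin{observation}
A compact convex set $K$ meets every object if and only if $h_K\ge f$.
\end{observation}

We call any continuous, positively homogeneous function $f\colon\R^2\to\R$ a \emph{demand function}, and we call $K$ \emph{feasible} for $f$ if $h_K\ge f$. A demand function has \emph{size} $N$ if it is linear on each of the $2N$ cones cut out by $N$ lines through the origin. These lines are stored in sorted order and initially include the axes and the two diagonals. Let $\Sigma$ be the boundary of the square $[-1,1]^2$.

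For polygons, the graph of $f$ over each side of $\Sigma$ is the upper envelope of at most $n$ segments, one per vertex. Hence $f$ has size $O(n\alpha(n))$~\cite{HS} and can be computed in $O(n\log n)$ time~\cite{Her}. If the objects are segments, each segment under the envelope reaches an end of the side. Two that reach the same end cannot alternate as $abab$ on the envelope, so in this case the size is $O(n)$.

\paragraph{The location of a minimum-perimeter solution.}
A smallest disk meeting a set of convex polygons can be computed in $O(n)$ time~\cite{JMB}. The next lemma is a variant of~\cite[Lemma~3]{DJ} that uses this disk.

\begin{lemma}\label{lem:disk}
Suppose that the unit disk $D$ centered at the origin is a smallest disk meeting all objects. Then the minimum perimeter $\opt$ is at least $4$, and some optimal solution lies within distance $10$ of the origin.
\end{lemma}

\begin{proof}
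A closed curve of length $L$ lies in a disk of radius $L/4$, centered at the midpoint of two points that halve the curve. So an optimal solution lies in a disk $D'$ of radius $r=\opt/4$. We have $r\ge1$ by the choice of $D$, and $r\le\pi/2$ because $D$ is feasible. If the center of $D'$ is within distance $8$ of the origin, we are done.

Otherwise choose $\lambda\in(0,1)$ so that the disk $D''=(1-\lambda)D+\lambda D'$ has its center at distance $4$ from the origin. Its radius is at most $r<2$, so it is disjoint from $D$ and $D'$. The two outer common tangents of $D$ and $D'$ touch $D''$, and the chord between the touching points separates $D$ from $D'$ within $\conv(D\cup D')$. Every object contains a segment from $D$ to $D'$ and therefore meets the chord. The chord has perimeter at most $4r=\opt$, so it is the required solution.
\end{proof}

\paragraph{The shape of a minimum-area solution.}
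Put $w(u)=f(u)+f(-u)$. If $w(u)\le0$ for some $u\ne0$, then the line $\ip pu=f(u)$ meets all objects, and its part in their bounding box is a solution of area zero. Otherwise we call $f$ \emph{thick}. In the rest of this section $f$ is any thick demand function.

Write $\|u\|_K=h_K(u)+h_K(-u)$ for the width function of $K$. If $K$ is feasible, then $-h_K(-u)\le -f(-u)\le f(u)\le h_K(u)$. Hence $\|\cdot\|_K$ is a norm, and
\begin{equation}\label{eq:basic}
w(u)\le\|u\|_K,\qquad |f(u)-\ip pu|\le\|u\|_K\quad\text{for all }p\in K.
\end{equation}
By the first inequality, feasible sets of bounded area have bounded diameter. By the second they lie in a bounded region. Blaschke's selection theorem thus gives a feasible set $K^*$ of minimum area $\opt>0$. We abbreviate $\|\cdot\|_{K^*}$ to $\|\cdot\|$.

We will change coordinates freely. Moving the origin to a point $o$ subtracts $\ip ou$ from $f(u)$ and does not change $w$. In the coordinates of a basis $(u,v)$, a point $p$ becomes $(\ip pu,\ip pv)$ and a direction $su+tv$ becomes $(s,t)$. This preserves feasibility and ratios of areas. Areas and the square $\Sigma$ always refer to the current coordinates.

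We say that $K$ is \emph{fat} in the basis $(u,v)$, at scale $\lambda$, if
\[
\|su+tv\|_K=\Theta(\lambda(|s|+|t|))\quad\text{for all }s,t.
\]
Its area in these coordinates is then $\Theta(\lambda^2)$. A sufficient condition for fatness is
\begin{equation}\label{eq:fat}
\|u\|_K,\ \|v\|_K=\Theta(\lambda)\quad\text{and}\quad\|u+xv\|_K=\Omega(\lambda)\text{ for all }x\in\R.
\end{equation}
Indeed, \eqref{eq:fat} gives $\lambda|s|=O(\|su+tv\|_K)$, and the triangle inequality then gives the same bound for $\lambda|t|$. Every $v\ne0$ belongs to such a basis with $\|u\|_K=\|v\|_K$: take a $\|\cdot\|_K$-shortest vector on a line that is parallel to $v$ and misses the origin, and scale it.

For a cone $\Gamma$ and $u\in\Gamma$, let $d_\Gamma(u)$ be the $\|\cdot\|$-distance from $u$ to the complement of $\Gamma$. The next lemma shows that, well inside a cone on which $f$ is convex, the known function $w$ estimates the unknown width of $K^*$.

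\begin{lemma}\label{lem:width}
Let $\Gamma$ be a cone of angle less than $\pi$ such that $f$ is convex on $\Gamma$ and on $-\Gamma$. Then $d_\Gamma(u)=O(w(u))$ for all $u\in\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\|u\|=1$ and $r=d_\Gamma(u)>0$. Note that $r\le1$. Choose coordinates in which $K^*$ is fat and contains the origin, $u=(0,1)$, and $\|(1,0)\|=1$. By~\eqref{eq:basic} we have $|f(\pm(x,1))|\le1+|x|$. Therefore
\[
f(\pm(x,1))\le f(\pm u)+3|x|/r
\]
for $|x|\ge r$. Both functions $x\mapsto f(\pm(x,1))$ are convex on $[-r,r]$, so the inequality holds there too. Hence the rectangle $[-3/r,3/r]\times[-f(-u),f(u)]$ is feasible. (Here and below, the directions $(\pm1,0)$ follow by continuity.) Its area is $6w(u)/r$, and this is at least $\opt=\Omega(1)$.
\end{proof}

\paragraph{The location of a minimum-area solution.}
We access $f$ through the following queries, which can be posed in any coordinate system.

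\begin{lemma}\label{lem:query}
A demand function of size $N$ can be preprocessed in $O(N\log N)$ time so that, for a point $o$ and a segment $S$ whose line misses the origin, $\max_{u\in S}(f(u)-\ip ou)$ can be found in $O(\log N)$ time.
\end{lemma}

\begin{proof}
The maximum is attained at an endpoint of $S$ or on one of the $N$ lines. The endpoints and the horizontal line are handled by binary search. By symmetry it remains to treat the rays in the upper half-plane, spanned by vectors $(x_j,1)$ with $x_1<x_2<\cdots$. The rays that meet $S$ form a range of indices. Let $e$ be the linear function that equals $1$ on $S$. The value on ray $j$ is
\[
\frac{f(x_j,1)-\ip o{(x_j,1)}}{e(x_j,1)}.
\]
This is a ratio of affine functions of the point $(x_j,f(x_j,1))$, with a positive denominator on the range. Its level sets are concurrent or parallel lines. Maximizing it is therefore a tangent or extreme-point query on the convex hull of a subpath of a fixed monotone path. Wang's data structure~\cite{Wang} answers such queries in $O(\log N)$ time after $O(N\log N)$ preprocessing.
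\end{proof}

\begin{lemma}\label{lem:frames}
Given a thick demand function of size $N$, we can compute $O(N/\eps)$ parallelograms in $O((N/\eps)\log N)$ time such that one of them has area $O(\opt)$ and contains a feasible set of area at most $(1+O(\eps))\opt$.
\end{lemma}

\begin{proof}
We first turn a basis into a parallelogram. Given $(u,v)$, use its coordinates and move the origin so that $f(u)=f(v)=0$. Compute $R=\max_\Sigma f>0$ with four queries, and output $[-cR,cR]^2$ for a large constant $c$. Suppose that a feasible set $K$ of area $O(\opt)$ is fat in this basis at scale $\lambda$. By~\eqref{eq:basic}, $K$ lies within distance $O(\lambda)$ of the origin, so $R=O(\lambda)$. The square $[-R,R]^2$ is feasible, so $4R^2\ge\opt=\Omega(\lambda^2)$. Hence the output contains $K$ and has area $O(\opt)$.

It now suffices to list $O(N/\eps)$ bases such that a feasible set of area $(1+O(\eps))\opt$ is fat in one of them. Call $x$ a \emph{slope} if $(x,1)$ spans one of the $N$ lines. We list two kinds of bases.

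\begin{enumerate}
\item[(A)] Split the set of slopes at the midpoint of its smallest and largest element, and recurse until singletons remain, as in a fair-split tree~\cite{CK}. For each set in this tree with extreme elements $x<x'$, list the basis $((x,1),(x'-x,0))$. With binary search this takes $O(N\log N)$ time.
\item[(B)] For each of the $2N$ cones $\Gamma$, take the vectors $u^0,u^1$ on its bounding rays with $w(u^0)=w(u^1)=2$, in both orders. Use coordinates in which $u^0=(0,1)$ and $u^1=(1,1)$. Since $f(u)-f(-u)$ is linear on $\Gamma$, we can move the origin so that
\begin{equation}\label{eq:gap}
f(x,1)=f(-x,-1)=1\qquad\text{for }0\le x\le1.
\end{equation}
Compute $A=\max_\Sigma f$. List the bases $((x,1),(1/A,0))$ for $x=i/A$ and for $x=i\eps$, where $i=0,\dots,1/\eps$.
\end{enumerate}

In the original coordinates, let $x^*$ minimize $\|(x,1)\|$ and let $b$ be the minimum. Put $y=b/\|(1,0)\|$ and $I=[x^*-y,x^*+y]$. Then $\|(x,1)\|\le2b$ for $x\in I$.

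\medskip\noindent\emph{Case 1: every open subinterval of $I$ of length $y/8$ contains a slope.}
Pick a slope $\xi$ with $|\xi-x^*|\le y/16$. Let $X$ be the first set on the path from the root to $\{\xi\}$ that is contained in $I$. If $X$ is the root, its diameter is at least $y$. Otherwise its parent contains $\xi$ and a slope outside $I$, and so spans an interval of length at least $15y/16$. The half of this interval that yields $X$ meets $I$ in length at least $15y/32$, and all slopes in its interior belong to $X$. So $X$ has diameter at least $15y/32-2y/8=7y/32$. In both cases the basis listed for $X$ satisfies~\eqref{eq:fat} for $K^*$, with $\lambda=b$.

\medskip\noindent\emph{Case 2: some open subinterval of $I$ of length $y/8$ contains no slope.}
Let $\xi$ be its midpoint and let $u=(\xi,1)$. The set $K^*$ is fat in the basis $(u,(y,0))$, and one cone $\Gamma$ contains both vectors $u\pm(y/16,0)$. Hence $d_\Gamma(u)=\Omega(\|u\|)$.

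Switch to the coordinates of (B) for $\Gamma$ and scale $u$ to the form $(x_0,1)$. Choose the order of $u^0,u^1$ so that $0<x_0\le1/2$. By~\eqref{eq:basic} and Lemma~\ref{lem:width},
\[
2=w(u)\le\|u\|=O(d_\Gamma(u))=O(1).
\]
For every $x$ the vector $u-(x,1)$ is horizontal and thus not interior to $\Gamma$. So $\|(x,1)\|\ge d_\Gamma(u)=\Omega(1)$. Put $a=\|(1,0)\|$. By~\eqref{eq:fat}, $K^*$ is fat at scale $1$ in the basis $(u,(1/a,0))$. In the coordinates of (B) this means that
\begin{equation}\label{eq:window}
\|(x,1)\|=\Theta(1+a|x-x_0|)\qquad\text{and}\qquad\opt=\Theta(a).
\end{equation}
Also $a=\Omega(1)$, because $ax_0=\|u-u^0\|\ge d_\Gamma(u)$.

We claim that $A=\Theta(a)$. Applying~\eqref{eq:basic} to $u^0$ and $u^1$ shows that the points of $K^*$ have coordinates of absolute value $O(a)$, so $A=O(a)$. Conversely, consider the parallelogram $\{p:|p_1|\le2A,\ |p_1/2+p_2|\le1\}$. Its support function at $\pm(x,1)$ is $1+2A|x-1/2|$. This is at least $1$ for all $x$, and at least $A\max\{|x|,1\}$ for $x\notin[0,1]$. So the parallelogram is feasible, and $8A\ge\opt=\Omega(a)$.

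If $x_0\le1/(\eps A)$, then some listed value $x=i/A$ is within $1/A$ of $x_0$, and $K^*$ is fat in that basis by~\eqref{eq:fat} and~\eqref{eq:window}.

Suppose finally that $x_0>1/(\eps A)$. In this situation we replace $K^*$ by a quadrilateral. For $x\notin(0,1)$ we have
\begin{equation}\label{eq:far}
a|x-x_0|\ge ax_0=\Omega(1/\eps),
\end{equation}
so $\|(x,1)\|\ge2$ by~\eqref{eq:window}. For $x\in[0,1]$ the same follows from~\eqref{eq:basic}. As $\|\cdot\|$ is the support function of $K^*-K^*$, this set contains $(0,2)$. Thus $K^*$ has a vertical chord of length $2$. Its horizontal width is $a$, so $\opt\ge a$.

Let $a_\pm=h_{K^*}(\pm1,0)$, so that $a_++a_-=a$. By~\eqref{eq:basic} we have $h_{K^*}(\pm u)=O(1)$. Let $x\notin(0,1)$, let $\sigma=\pm1$, and let $\sigma'$ be the sign of $\sigma(x-x_0)$. Subadditivity of $h_{K^*}$ and~\eqref{eq:far} give
\[
f(\sigma(x,1))\le h_{K^*}(\sigma u)+a_{\sigma'}|x-x_0|\le b_{\sigma'}|x-x_0|,
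\]
where $b_\pm=a_\pm+c'\eps a$ for a suitable constant $c'$. Taking $x=0$ shows that $b_+$ and $b_-$ are positive. Round $x_0$ up to a multiple $x_1\le1/2$ of $\eps$. For $x\notin(0,1)$, the numbers $x-x_0$ and $x-x_1$ have the same sign, and $|x-x_0|\le(1+2\eps)|x-x_1|$. Consider the quadrilateral with vertices
\[
(0,1),\qquad(0,-1),\qquad(1+2\eps)b_+\,(1,-x_1),\qquad-(1+2\eps)b_-\,(1,-x_1).
\]
Its first two vertices meet the demands in the directions $\pm(x,1)$ with $x\in[0,1]$, by~\eqref{eq:gap}. The last two meet all other demands. So it is feasible, and its area is $(1+2\eps)(b_++b_-)\le(1+O(\eps))\opt$. In the listed basis $((x_1,1),(1/A,0))$ its diagonals are axis-parallel and have length $\Theta(1)$, so it is fat there.
\end{proof}

\section{An approximation scheme for the minimum-perimeter problem}\label{sec:per}

We first develop a solver for convex programs whose constraints are arranged in a cycle. We then write the perimeter problem in this form.

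\subsection{Solving ring programs}

A \emph{ring program} has vector variables $p_1,\dots,p_m$ and $q_1,\dots,q_m$ of constant dimension, where $m\ge2$ is a power of two. Its $i$-th \emph{block} is $y_i=(p_i,q_i,p_{i+1})$, with $p_{m+1}=p_1$. The task is to minimize $\sum_i\ip{c_i}{y_i}$ subject to $y_i\in Q_i$ for all $i$. Here $Q_i$ is an open convex set with a $\nu$-self-concordant barrier $\phi_i$, for a constant $\nu\ge1$. We assume that the Hessian of $\phi_i$ is positive definite, and that the gradient and Hessian can be evaluated in constant time.

For such a barrier $\phi$ on $Q$ and a point $y\in Q$, put $\|z\|_y=\ip{\nabla^2\phi(y)z}{z}^{1/2}$, and let $\|\cdot\|^*_y$ be the dual norm. We use only the following standard facts~\cite[Sections 4.1 and 4.2]{Nes}, in which $\delta=\|y'-y\|_y$.
\begin{enumerate}
\item[(B1)] If $\delta<1$, then $y'\in Q$, we have $\|\cdot\|^*_{y'}\le\|\cdot\|^*_y/(1-\delta)$, and
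\[
\|\nabla\phi(y')-\nabla\phi(y)-\nabla^2\phi(y)(y'-y)\|^*_y\le\delta^2/(1-\delta).
\]
\item[(B2)] $\|\nabla\phi(y)\|^*_y\le\sqrt\nu$.
\item[(B3)] If $y'\in Q$, then $\ip{\nabla\phi(y)}{y'-y}\le\nu$ and $\ip{\nabla\phi(y')-\nabla\phi(y)}{y'-y}\ge\delta^2/(1+\delta)$.
\end{enumerate}
Fix $\kappa=1/100$ and $\beta=\kappa/20$.

\begin{theorem}\label{thm:ring}
Suppose we are given a feasible solution $y$ of a ring program and numbers $t_1\ge2t_0>0$ such that $\|t_0c_i+\nabla\phi_i(y_i)\|^*_{y_i}\le\kappa/2$ for all $i$. In $O(m\log(t_1/t_0))$ time we can find a feasible solution whose value exceeds the infimum by at most $2(\nu+1)m/t_1$.
\end{theorem}

We follow the central path with lazily updated Hessians, as in~\cite{CLS}, and store the iterate implicitly in a tree, as in~\cite{DLY}. Two choices remove the logarithmic overhead. Each block has its own tolerance, which shrinks as its error grows. Also, the steps are so short that each of them visits a constant number of tree nodes on average.

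\paragraph{The state.}
We maintain a path parameter $t$ and a clock $\tau$. Block $i$ stores an anchor $\bar y_i\in Q_i$, an error vector $e_i$, a time stamp $\tau_i$ and a tolerance $r_i\in(0,1/2]$. Write $H_i=\nabla^2\phi_i(\bar y_i)$ and $\|\cdot\|_i=\|\cdot\|_{\bar y_i}$. Put $\theta_i=(\tau-\tau_i)/r_i^2$ and
\[
M_i(y_i)=\ip{tc_i+\nabla\phi_i(\bar y_i)+(1-\theta_i)e_i}{y_i}+\tfrac12\|y_i-\bar y_i\|_i^2 .
\]
The \emph{current point} $y$ is the unique unconstrained minimizer of $\sum_iM_i$ over the variables $p,q$. With
\[
s_i=\nabla\phi_i(\bar y_i)+(1-\theta_i)e_i+H_i(y_i-\bar y_i),
\]
it is characterized by
\begin{equation}\label{eq:stat}
\sum_i\ip{tc_i+s_i}{z_i}=0\quad\text{whenever the $z_i$ are the blocks of an assignment to $p,q$.}
\end{equation}
Let $\delta_i=\|y_i-\bar y_i\|_i$. We maintain the invariants
\begin{equation}\label{eq:inv}
\|e_i\|_i^*\le\kappa(1-r_i)\qquad\text{and}\qquad\delta_i,\theta_i\le\kappa r_i .
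\end{equation}
By (B1) they imply that the current point is feasible. They also imply that
\[
\rho_i:=r_i+\theta_i/2-3\delta_i\in[0.97r_i,\ 1.01r_i].
\]
Initially $t=t_0$, $\tau=\tau_i=0$ and $r_i=1/2$. The anchors are the blocks of the given solution, and $e_i=-t_0c_i-\nabla\phi_i(\bar y_i)$. Then the given solution is the current point, and~\eqref{eq:inv} holds.

There are two operations.
\begin{itemize}
\item A \emph{refresh} of block $i$ simultaneously sets $\bar y_i:=y_i$, $e_i:=s_i-\nabla\phi_i(y_i)$, $\tau_i:=\tau$ and $r_i:=\min\{\rho_i,1/2\}$.
\item A \emph{step} increases $\tau$ by $\Delta\tau=\beta/Z$, where $Z=\sum_ir_i^{-4}\ge16m$, and increases $t$ by $\Delta t=t\kappa\Delta\tau/(2\sqrt\nu)$.
\end{itemize}

\begin{lemma}\label{lem:ops}
Suppose that~\eqref{eq:inv} holds. A refresh preserves~\eqref{eq:inv} and does not move the current point. A step moves the current point by a vector $\Delta y$ with $\sum_i\|\Delta y_i\|_i^2\le4\kappa^2Z(\Delta\tau)^2$.
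\end{lemma}

\begin{proof}
A refresh leaves the value of $s_i$ at $y_i$ unchanged, so~\eqref{eq:stat} still holds. It resets $\delta_i$ and $\theta_i$ to zero. Before the refresh $\delta_i\le\kappa/2$, so $\delta_i^2/(1-\delta_i)\le\kappa\delta_i$. By (B1), the new error has dual norm at the new anchor at most
\[
\frac{\kappa(1-\theta_i)(1-r_i)+\kappa\delta_i}{1-\delta_i}
\le\kappa\,\frac{1-r_i-\theta_i/2+\delta_i}{1-\delta_i}\le\kappa(1-\rho_i).
\]

In a step, $s_i$ changes by $H_i\Delta y_i-\Delta\theta_i\,e_i$, where $\Delta\theta_i=\Delta\tau/r_i^2$. Apply~\eqref{eq:stat} with $z=\Delta y$ before and after the step, and eliminate $\sum_i\ip{c_i}{\Delta y_i}$. This gives
\[
\sum_i\|\Delta y_i\|_i^2=\sum_i\ip{g_i}{\Delta y_i},\qquad g_i=\Delta\theta_i\,e_i+\frac{\Delta t}{t}s_i,
\]
where $s_i$ and $t$ are the values before the step. By (B2) and~\eqref{eq:inv} we have $\|s_i\|_i^*\le2\sqrt\nu$. Hence $\|g_i\|_i^*\le2\kappa\Delta\tau/r_i^2$, and the claim follows from the Cauchy--Schwarz inequality.
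\end{proof}

\paragraph{Deciding which blocks to refresh.}
Build a complete binary tree on the blocks. The \emph{interface} of a node $v$ with blocks $j,\dots,l-1$ is $\zeta_v=(p_j,p_l,t,\tau)$. At the root we treat $p_1$ and $p_{m+1}$ as separate entries. For a fixed interface, minimize $\sum_{i\in v}M_i$ over the remaining variables. The minimum is a quadratic polynomial in $\zeta_v$. The minimizing blocks $y_i$ are affine functions of $\zeta_v$, and so are the numbers $\theta_i$. If a change $\Delta\zeta$ of the interface induces the changes $\Delta y_i$ and $\Delta\theta_i$, put
\[
|\Delta\zeta|_v^2=\sum_{i\in v}\frac{\|\Delta y_i\|_i^2+(\Delta\theta_i)^2}{r_i^2}.
\]
The node stores the quadratic polynomial, the quadratic form $|\cdot|_v^2$, and $Z_v=\sum_{i\in v}r_i^{-4}$. It also stores the affine maps from its interface to those of its children (at a leaf, to $y_i$). These data have constant size. They can be computed in constant time from the data of the children, by eliminating the shared variable (at a leaf, $q_i$). Finally, $v$ stores the value $\bar\zeta_v$ of its interface at the last time it was opened, or at the start. Its \emph{drift} is $|\zeta_v-\bar\zeta_v|_v$.

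To \emph{open} a leaf, refresh its block. To open an inner node, compute the interfaces of its children, and open each child whose drift exceeds $\gamma_k=\beta2^{-k/8}$, where $k$ is the height of the child. In both cases, finish by recomputing the data of the node and setting $\bar\zeta_v:=\zeta_v$. Refreshes do not move the current point, so the computed interfaces stay valid throughout.

The algorithm repeats the following until $t\ge t_1$. Take a step, find the interface of the root by minimizing its polynomial over $p_1=p_{m+1}$, and open the root.

\begin{lemma}\label{lem:tree}
The invariants~\eqref{eq:inv} always hold, and the first $T$ steps cause $O(T)$ openings.
\end{lemma}

\begin{proof}
Consider a step before which~\eqref{eq:inv} holds. Put $E_v=\sum_{i\in v}(\|\Delta y_i\|_i^2+(\Delta\theta_i)^2)$, and let $v$ range over the $m2^{-k}$ nodes of height $k$. By Lemma~\ref{lem:ops}, $\sum_vE_v\le2Z(\Delta\tau)^2$. Since $1/r_i\le Z_v^{1/4}$ for $i\in v$, H\"older's inequality gives
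\begin{equation}\label{eq:level}
\sum_v|\Delta\zeta_v|_v\le\sum_vZ_v^{1/4}E_v^{1/2}\le(m2^{-k})^{1/4}\,Z^{1/4}\,(2Z)^{1/2}\,\frac\beta Z\le\beta2^{-k/4}.
\end{equation}
In particular, the drift of the root after the step is at most $\beta$.

Just after a node $v$ is opened, a child of height $k$ has drift at most $\gamma_k$. No stored data below $v$ change until $v$ is opened again. By the triangle inequality, the drift of the child during this time is at most $\gamma_k$ plus the drift of $v$. So every leaf has drift at most $\beta+\sum_k\gamma_k<14\beta<\kappa$. The drift of leaf $i$ equals $(\delta_i^2+\theta_i^2)^{1/2}/r_i$. Thus~\eqref{eq:inv} holds after the step, and by Lemma~\ref{lem:ops} also after the refreshes.

A non-root node of height $k$ is opened only when the values $|\Delta\zeta_v|_v$ since its last opening add up to more than $\gamma_k$. By~\eqref{eq:level}, there are at most $2^{-k/8}T$ such openings at height $k$. Summing over $k$ gives $O(T)$.
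\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
We count the steps with the potential $\Phi=\sum_i1/\rho_i$, which is positive and starts at $2m$. A step changes $\rho_i$ to a value $\rho_i'\ge\rho_i+\Delta\tau/(2r_i^2)-3\|\Delta y_i\|_i$, and $0.9\le r_i^2/(\rho_i\rho_i')\le1.1$. By Lemma~\ref{lem:ops} and the Cauchy--Schwarz inequality,
\[
\Delta\Phi\le-0.45\,Z\Delta\tau+3.3\sum_i\frac{\|\Delta y_i\|_i}{r_i^2}\le(-0.45+6.6\kappa)Z\Delta\tau\le-\beta/3 .
\]
A refresh changes $\rho_i$ only if $\rho_i>1/2$. In that case $r_i>0.49$, and $\Phi$ grows by
\[
2-1/\rho_i\le4(\rho_i-1/2)\le2\theta_i\le9(\tau-\tau_i).
\]
All refreshes up to time $\tau$ therefore add at most $9m\tau$ to $\Phi$. So the number of steps up to time $\tau$ is $O(m(1+\tau))$. Since $\ln(t/t_0)=\Theta(\tau)$, the algorithm stops after $O(m\log(t_1/t_0))$ steps. By Lemma~\ref{lem:tree} this also bounds the running time.

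At the end we recover $y$ in one pass down the tree. The bound for a refresh in Lemma~\ref{lem:ops} shows that $\|s_i-\nabla\phi_i(y_i)\|^*_{y_i}\le1$. Let $y'$ be any feasible solution, let $y''=(y+y')/2$, and let $\delta=\|y_i''-y_i\|_{y_i}$. By (B3),
\[
\ip{\nabla\phi_i(y_i)}{y_i''-y_i}\le\ip{\nabla\phi_i(y_i'')}{y_i'-y_i''}-\frac{\delta^2}{1+\delta}\le\nu+1-\delta .
\]
Hence $\ip{s_i}{y_i'-y_i}\le2(\nu+1)$. Now~\eqref{eq:stat} gives $t\sum_i\ip{c_i}{y_i-y_i'}\le2(\nu+1)m$.
\end{proof}

\subsection{The perimeter problem as a ring program}

\begin{lemma}\label{lem:tour}
Let $g$ be a demand function of size $N$ with $g\le2$ on $\Sigma$. Suppose that a set $K$, not known to the algorithm, is feasible for $g$ and lies within distance $11$ of the origin. In $O(N\log(N/\eps))$ time we can find a convex polygon that is feasible for $g$ and has perimeter at most $\per(K)+\eps$.
\end{lemma}

\begin{proof}
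Take $m=O(N)$ points $u_1,\dots,u_m$ in cyclic order on $\Sigma$, including the corners, such that $m$ is a power of two and $g$ is affine on each segment $u_iu_{i+1}$. Put $b_i=\max\{g(u_i),-20\}$. Consider the ring program with $p_i\in\R^2$ and $q_i=(\ell_i,\sigma_i)$ that minimizes $\sum_i(\ell_i+8\sigma_i)$ subject to
\[
|p_i|<12,\qquad|p_{i+1}-p_i|<\ell_i,\qquad\sigma_i>0,\qquad\ip{p_i}{u_j}+\sigma_i>b_j\quad(j=i,i+1).
\]
Any solution satisfies $\ip{p_i}u+\sigma_i\ge g(u)$ on the whole segment $u_iu_{i+1}$. With $\sigma=\max_i\sigma_i$, the polygon $\conv\{p_1,\dots,p_m\}+[-\sigma,\sigma]^2$ is therefore feasible for $g$. A closed curve is at least as long as the boundary of its convex hull, so the perimeter of this polygon is at most the value of the solution. The polygon can be built in $O(m\log m)$ time.

Next we show that the infimum is at most $\per(K)$. After an arbitrarily small enlargement, $K$ is strictly convex, so $h_K$ is differentiable away from the origin. Let $v_i$ minimize $h_K-g$ on $u_iu_{i+1}$. Let $p_i=\nabla h_K(v_i)$, which is the point of $K$ that is extreme in direction $v_i$. First-order optimality gives
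\[
\ip{p_i}u-g(u)\ge h_K(v_i)-g(v_i)\ge0\qquad\text{for all }u\in u_iu_{i+1}.
\]
Also $\ip{p_i}{u_j}>-20$. The points $p_i$ occur in cyclic order on the boundary of $K$, so $\sum_i|p_{i+1}-p_i|\le\per(K)$. Now let $\ell_i\downarrow|p_{i+1}-p_i|$ and $\sigma_i\downarrow0$.

To solve the program we use the standard barrier, with $\nu=6$:
\[
\phi_i=-\ln(144-|p_i|^2)-\ln(\ell_i^2-|p_{i+1}-p_i|^2)-\ln\sigma_i-\sum_{j=i}^{i+1}\ln(\ip{p_i}{u_j}+\sigma_i-b_j).
\]
Its domain contains no line, so its Hessian is positive definite. Start at $p_i=0$, $\ell_i=2/t_0$ and $\sigma_i=3/(8t_0)$. At this point the components of $t_0c_i+\nabla\phi_i$ for $\ell_i$ and $p_{i+1}$ vanish. Since $|b_j|\le20$, those for $p_i$ and $\sigma_i$ are $O(t_0)$ and $O(t_0^2)$. The local norm of a displacement is at least $|\Delta p_i|/12$ and at least $|\Delta\sigma_i|/\sigma_i$. So $t_0c_i+\nabla\phi_i$ has dual norm $O(t_0)$, and a small constant $t_0$ satisfies the hypothesis of Theorem~\ref{thm:ring}. Apply that theorem with $t_1=14m/\eps$.
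\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Compute a smallest disk meeting all objects. If it is a point, return it. Otherwise normalize it to the unit disk, so that $f\le\sqrt2$ on $\Sigma$. Let $C$ be the optimal solution given by Lemma~\ref{lem:disk}. As $\opt\ge4$, an additive error of $O(\eps)$ suffices.

If $1/\eps\ge n$, we can compute $f$ and apply Lemma~\ref{lem:tour} with $g=f$ and $K=C$. This takes $O(n\alpha(n)\log(1/\eps))$ time, and $O(n\log(1/\eps))$ time for segments.

It remains to achieve $O((n+1/\eps)\log(1/\eps))$ time for every $\eps$. Cut $\Sigma$ into $m=8/\eps$ pieces of length $\eps$. We find the maximum of $f$ on each piece without constructing $f$. Divide the $O(n)$ segments whose envelope is $f$ into $O(1+n/m)$ groups of at most $m$. Compute the envelope of each group in $O(m\log m)$ time, and scan it to update the maxima.

At each cut point, let $g$ be the larger of the maxima on the two adjacent pieces. Interpolate linearly in between. Then $g\ge f$. Moreover, each $u\in\Sigma$ satisfies $g(u)\le f(u')$ for some $u'\in\Sigma$ with $|u-u'|\le2\eps$. So $g\le h_C+20\eps$ on $\Sigma$, and the $20\eps$-neighborhood of $C$ is feasible for $g$. Its perimeter is $\opt+40\pi\eps$, and Lemma~\ref{lem:tour} finishes the proof.
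\end{proof}

\section{An approximation scheme for the minimum-area problem}\label{sec:area}

In each parallelogram of Lemma~\ref{lem:frames} we round to a grid, as in~\cite{ABKS}. We then use a dynamic program of the kind that is standard for minimum-area polygons~\cite{EORW}. Since the constraints are indexed by directions, each of them can be checked at a single vertex.

\begin{lemma}\label{lem:dp}
Let $f$ have size $N$ and be preprocessed as in Lemma~\ref{lem:query}. Given a parallelogram $P$, in $O(\eps^{-1}\log N+\eps^{-6})$ time we can return a feasible convex polygon or report failure. If $P$ contains a feasible set $K$, we return a polygon of area at most $\area(K)+O(\eps)\area(P)$.
\end{lemma}

\begin{proof}
Choose coordinates in which $P=[-1,1]^2$. Cut $\Sigma$ into $8/\eps$ pieces $S_i$ of length $\eps$. Pick $z_i\in S_i$ and compute $b_i=2\eps+\max_{S_i}f$. Let $G=\eps\mathbb Z^2\cap[-2,2]^2$. Call a convex polygon $C$ with vertices in $G$ \emph{valid} if $h_C(z_i)\ge b_i$ for all $i$.

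The function $h_C$ varies by at most $2\eps$ on $S_i$, so a valid polygon is feasible. Conversely, a feasible set $K\subseteq P$ satisfies $h_K(z_i)\ge b_i-3\eps$. The convex hull of the grid points in $K+[-4\eps,4\eps]^2$ contains $K+[-3\eps,3\eps]^2$. It is therefore valid, and its area is $\area(K)+O(\eps)$.

To find a valid polygon of minimum area, let $d_1,\dots,d_k$ be the primitive vectors of $\eps\mathbb Z^2$ that lie in $G-G$, in counterclockwise order. Let $n_j$ be the outer normal of a counterclockwise edge with direction $d_j$, and put $n_{k+1}=n_1$. Build an acyclic graph on $G\times\{1,\dots,k+1\}$ with the following arcs for $j\le k$:
\begin{itemize}
\item an arc from $(p,j)$ to $(p+d_j,j)$ of cost $\frac12\det(p,d_j)$, if $p+d_j\in G$;
\item an arc from $(p,j)$ to $(p,j+1)$ of cost zero, if $\ip p{z_i}\ge b_i$ for every $z_i$ in the half-open sector from $n_j$ to $n_{j+1}$.
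\end{itemize}
A path from $(p,1)$ to $(p,k+1)$ traces a possibly degenerate convex polygon, and its cost is the area. The point at which it leaves layer $j$ is extreme for all directions between $n_j$ and $n_{j+1}$. Hence these paths correspond exactly to the valid polygons. The graph has size $O(\eps^{-4})$, and we compute a shortest path for each of the $O(\eps^{-2})$ points $p$.
\end{proof}

Lemmas~\ref{lem:frames} and~\ref{lem:dp} already give $O(n\alpha(n)\log n)$ time for polygons and fixed $\eps$. The next lemma removes the factor $\alpha(n)$ and handles disks.

\begin{lemma}\label{lem:sparse}
Suppose that the demand function $f$ of $\cO$ is thick. We can compute a demand function $g\ge f$ of size $N$ whose minimum area is at most $(1+O(\eps))\opt$, in $O(n\log n+N)$ time. Here $N=O((n/\eps)\log(1/\eps))$ for polygons and $N=O(n/\eps)$ for disks.
\end{lemma}

\begin{proof}
It suffices to ensure that
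\begin{equation}\label{eq:sandwich}
f(u)\le g(u)\le h_{K^*}(u)+O(\eps)\|u\|\qquad\text{for all }u.
\end{equation}
Then $K^*+O(\eps)(K^*-K^*)$ is feasible for $g$. Its area is $(1+O(\eps))\opt$, as one sees in a basis in which $K^*$ is fat.

\medskip\noindent\emph{Polygons.}
Take the lines through the origin that are normal to the input edges, together with the axes and diagonals. They cut out $O(n)$ cones. On each cone $f$ is a maximum of linear functions, and hence convex. Fix an opposite pair of cones $\pm\Gamma$.

The set $\Omega=\{u\in\Gamma:w(u)\le1\}$ is a convex polygon. Write $\Gamma=\{u:\lambda_1(u),\lambda_2(u)\ge0\}$, where the linear functions $\lambda_1,\lambda_2$ are scaled to have maximum $1$ on $\Omega$. The midpoint $v$ of two points attaining these maxima satisfies $w(v)\le1$ and $\lambda_1(v),\lambda_2(v)\ge1/2$. Let $S$ be the segment $\{u\in\Gamma:\lambda_1(u)+\lambda_2(u)=1/2\}$. For $u\in S$ we have $w(u)\ge\max_i\lambda_i(u)\ge1/4$. We also have $v-u\in\Gamma$, so Lemma~\ref{lem:width} gives
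\begin{equation}\label{eq:depth}
d_\Gamma(u)\le d_\Gamma(v)=O(1).
\end{equation}
Cut $S$ at a minimizer of the convex function $w$. Cut the two monotone parts where $w$ passes one of the values $2^j(1+i\eps)\in[1/4,1/\eps]$, with $i,j$ integers and $0\le i<1/\eps$. This gives $O(\eps^{-1}\log(1/\eps))$ pieces. On the cone $\Gamma'$ over each piece, and on $-\Gamma'$, let $g$ be the linear function that agrees with $f$ on the bounding rays. By convexity $g\ge f$. Once $f$ is known, all this takes time linear in the sizes of $f$ and $g$.

There are two types of pieces. On the first type, $w$ varies by a factor of at most $1+\eps$. The errors $g(u)-f(u)$ and $g(-u)-f(-u)$ are nonnegative, and their sum is the error of interpolating $w$. So each is at most $\eps w(u)\le\eps\|u\|$.

On the second type, $\|u\|\ge w(u)\ge1/\eps$. By~\eqref{eq:depth}, $d_{\Gamma'}(u)=O(\eps)\|u\|$ for all $u\in\Gamma'$. Work in a basis in which $K^*$ is fat. Applied to the bisector, this bound shows that $\Gamma'$ has angle $O(\eps)$. Given $u\in\pm\Gamma'$, write $u=u'+u''$ with $u',u''$ on the bounding rays. Move the origin to a point of $K^*$ that is extreme in direction $u$, so that $h_{K^*}(u)=0$. As $u'$ and $u''$ make an angle of $O(\eps)$ with $u$,
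\[
g(u)\le h_{K^*}(u')+h_{K^*}(u'')=O(\eps)(\|u'\|+\|u''\|)=O(\eps)\|u\|.
\]
This proves~\eqref{eq:sandwich}.

\medskip\noindent\emph{Disks.}
A disk with center $c$ and radius $r$ contributes $\ip cu-r$ to $f$ on the unit circle. Two such functions cross at most twice, so the envelope has $O(n)$ pieces and can be found in $O(n\log n)$ time by divide and conquer. Cut the circle at the breakpoints, at their antipodes, and at the multiples of $\pi/4$.

On one of the resulting arcs $[\theta_1,\theta_2]$, let $f(u)$ and $f(-u)$ come from the disks $(c_1,r_1)$ and $(c_2,r_2)$. As a function of the angle, $w$ satisfies $w''=-w-r_1-r_2\le-r_1$. It is positive at both ends of the arc, so
\[
w(\theta)\ge r_1(\theta-\theta_1)(\theta_2-\theta)/2 .
\]
Divide the arc into $1/\eps$ equal parts by repeated bisection. On the arc put $g(u)=\min_z\ip{c_1-r_1z}u$, where $z$ ranges over the division points, including both ends. Then $g$ is piecewise linear and agrees with $f$ at the ends. Let $\delta$ be the angle from $u$ to the nearest division point. It is at most the smaller of $\theta-\theta_1$ and $\theta_2-\theta$, and at most $\eps$ times the larger. Hence
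\[
0\le g(u)-f(u)=r_1(1-\cos\delta)\le r_1\delta^2/2\le\eps w(u)\le\eps\|u\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Compute $f$ in $O(n\log n)$ time. On each cone between consecutive breakpoints of $f$ and their antipodes (including the multiples of $\pi/4$), $w$ is linear for polygons and concave for disks. So we can test thickness on the bounding rays. If $f$ is not thick, we return a segment.

Otherwise compute $g$ by Lemma~\ref{lem:sparse}. For polygons we keep $f$ instead if its size is smaller. Let $N$ be the size of the chosen function, which is thick. Run Lemma~\ref{lem:dp} on each parallelogram from Lemma~\ref{lem:frames}, and return the smallest polygon found. It meets all objects and has area at most $(1+O(\eps))\opt$. This stage takes time
\[
O\bigl((N/\eps^2)\log N+N/\eps^7\bigr).
\]
For disks, and for polygons with $\alpha(n)\le1/\eps$, we have $N=O(n/\eps)$ and the stated bound follows. In the remaining case $1/\eps<\alpha(n)$ and $N=O(n/\eps^2)$. The first term is then $O((n/\eps^4)\log n)$, and the second is $O(n\alpha(n)^9)=O(n\log n)$.
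\end{proof}

\section{Lower bounds}\label{sec:lower}

Ben-Or~\cite{BO} proved that an algebraic computation tree accepting a subset of $\R^n$ with $M$ connected components has depth $\Omega(\log M)-O(n)$. Computing the perimeter or area of an output polygon costs only a constant factor more than writing it down.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) The bound $\Omega(n)$ is trivial, so assume that $\eps$ is small. Let $k=\lfloor c\eps^{-1/3}\rfloor$ for a small constant $c>0$, and let $p(x)=(x/k,x^2/k^2)$. To a vector $x\in\R^n$ associate the $O(n)$ points $p(0),\dots,p(k),p(x_1),\dots,p(x_n)$. Let $L\le4$ be the perimeter of the convex hull of the first $k+1$ points. Accept $x$ if the algorithm returns a polygon of perimeter at most $(1+\eps)L$.

All vectors in $\{0,\dots,k\}^n$ are accepted. Now suppose that some $x_i$ belongs to $\{\frac12,\frac32,\dots,k-\frac12\}$. Then $p(x_i)$ lies at distance $\Theta(k^{-2})$ beyond a hull edge of length $\Theta(1/k)$. So $\opt\ge L+\Omega(k^{-3})>(1+\eps)L$, and $x$ is rejected. Every path between two vectors of $\{0,\dots,k\}^n$ contains such an $x$. The accepted set thus has at least $k^n$ components.

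(b) To $x\in\R^n$ associate the origin, the segment from $(1,0)$ to $(1,n)$, and the segments from $(-1,-x_i)$ to $(1,x_i+1+1/n)$. A line that meets the first two objects passes through the origin and has slope in $[0,n]$. It misses the segment for $x_i$ exactly when its slope lies in the open interval $(x_i,x_i+1+1/n)$. So the minimum area is positive exactly when these intervals cover $[0,n]$, and any approximation decides whether they do.

They cover $[0,n]$ for every permutation of the values $x_i=i-1-1/(2n)$. They do not if two of the $x_i$ coincide, because $(n-1)(1+1/n)<n$. The accepted set thus has at least $n!$ components.
\end{proof}

\section{Conclusion}

Approximating a minimum-perimeter intersecting polygon of convex polygons takes $\Theta(n\log(1/\eps))$ time for $\eps\ge1/n$. For the area and any fixed $\eps$, the complexity is $\Theta(n\log n)$. Our methods do not settle the following questions.
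\begin{itemize}
\item Can a minimum-perimeter intersecting polygon be computed exactly in near-linear time? Short of that, can the factor $\alpha(n)$ in Theorem~\ref{thm:per} be removed for $\eps<1/n$?
\item Our bounds count arithmetic operations. How many bits of precision does the solver of Theorem~\ref{thm:ring} need?
\item Can the area be approximated in $O(n\log n)+\eps^{-O(1)}$ time?
\end{itemize}

\end{document}
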